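# A short proof of global well-posedness for KP-I in the energy space on ℝ×𝕋

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Robert's theorem that the KP-I equation is globally well-posed in the energy space on ℝ×𝕋. The proof also gives unconditional uniqueness. It rests on an elementary fixed-time estimate for near-resonant interactions, one integration by parts in time, and one Strichartz estimate.

## 1. Introduction

We study real solutions of

$$\mathcal Lu:=u_t+u_{xxx}-\partial_x^{-1}u_{yy}=-uu_x,\qquad (x,y)\in\mathbb R\times\mathbb T,\quad \mathbb T=\mathbb R/2\pi\mathbb Z, \tag{1}$$

in the sense of distributions. Frequencies are written $\zeta=(\xi,q)\in\mathbb R\times\mathbb Z$, and $d\zeta$ is Lebesgue measure times counting measure. Put

$$\nu=q/\xi,\qquad \omega=\xi^3+\xi\nu^2,\qquad \rho=(1+\xi^2+\nu^2)^{1/2},\qquad \langle\xi\rangle=(1+\xi^2)^{1/2}.$$

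Let $\Lambda$ be the Fourier multiplier with symbol $\rho$. The energy space $E$ and the spaces $E^\alpha$, $\alpha=1,2,\dots$, have norms

$$\|f\|_E^2=\|\Lambda f\|_2^2=\|f\|_2^2+\|f_x\|_2^2+\|\partial_x^{-1}f_y\|_2^2,\qquad \|f\|_{E^\alpha}=\|\langle D_x\rangle^{\alpha-1}f\|_E .$$

Set $E^\infty=\bigcap_\alpha E^\alpha$. The mass and energy are

$$\mathcal M(f)=\int f^2,\qquad \mathcal E(f)=\int \Big(f_x^2+(\partial_x^{-1}f_y)^2-\tfrac13f^3\Big).$$

**Theorem 1.** *Let $u_0\in E$ and $T>0$.*

*(i) There is a solution $u=\Phi(u_0)\in C(\mathbb R;E)$ of (1) with $u(0)=u_0$. It is the only solution in $L^\infty([-T,T];E)$ with this datum.*

*(ii) $\mathcal M$ and $\mathcal E$ are conserved, and $\Phi:E\to C([-T,T];E)$ is continuous.*

*(iii) If $u_0\in E^\alpha$, then $u\in C(\mathbb R;E^\alpha)$ and*
$$\sup_{|t|\le T}\|u(t)\|_{E^\alpha}\le C(T,\alpha,\|u_0\|_E)\,\|u_0\|_{E^\alpha}.$$
*In particular, $\Phi$ maps $E^\infty$ into $C(\mathbb R;E^\infty)$.*

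*(iv) $u$ belongs to Robert's space $\mathbf F(T)\cap\mathbf B(T)$, recalled in Section 7.*

### Previous results

Molinet, Saut and Tzvetkov [12] showed that KP-I on $\mathbb R^2$ cannot be solved by Picard iteration in Sobolev spaces. Global well-posedness in the second energy space was proved by Kenig [8] on $\mathbb R^2$ and by Ionescu and Kenig [6] on periodic domains. Ionescu, Kenig and Tataru [7] reached the energy space on $\mathbb R^2$ by introducing short-time Bourgain spaces.

On ℝ×𝕋 the result is due to Robert [14, Theorem 1.1], building on [7] and on Zhang [18]. His theorem is Theorem 1 with uniqueness in $C([-T,T];E)\cap\mathbf F(T)\cap\mathbf B(T)$, and with (iii) for $E^\infty$ data and a bound $C(T,\alpha,\|u_0\|_{E^\alpha})$.

On $\mathbb R^2$, the proof of [7] was simplified by Guo, Peng and Wang [5], and again by Guo and Molinet [4], who obtained unconditional uniqueness. The proof in [4] still uses the trilinear lemma of [7], Bourgain spaces on short time intervals, and frequency envelopes. Kinoshita, Sanwal and Schippa [9] derive trilinear estimates on the cylinder from a nonlinear Loomis–Whitney inequality. They work in short-time spaces and take Robert's theorem as an input.

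### What is new

1. **The resonance estimate (Lemma 5).** It concerns functions of the spatial frequency only, and it is proved by two applications of a Cauchy–Schwarz bound. It treats all sizes of the lowest frequency at once, so no logarithmic divergence arises.
2. **The energy estimates.** One integration by parts in time turns Lemma 5 into Proposition 6. This single proposition controls both differences of solutions and higher norms.
3. **Unconditional uniqueness.** To my knowledge, uniqueness in $L^\infty_tE$ is new on ℝ×𝕋.

Sections 2–6 prove (i)–(iii). They use no Bourgain spaces, modulation decompositions, rescaling, Bona–Smith argument or frequency envelopes, and no earlier result on KP. Section 7 proves (iv), which is needed only to recover Robert's formulation literally.

Besides basic Fourier and functional analysis, we quote two textbook facts.

- *Van der Corput's lemma* [15, Ch. VIII]: if $\phi$ is real and $|\phi'''|\ge\kappa>0$ on $[a,b]$, then $\big|\int_a^be^{i\phi}h\big|\lesssim\kappa^{-1/3}\big(\sup|h|+\int_a^b|h'|\big)$.
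- *The product estimate* [16, Appendix A]: $\|f^2\|_{H^\alpha(\mathbb R)}\lesssim_\alpha\|f\|_{L^\infty}\|f\|_{H^\alpha(\mathbb R)}$.

Several ideas are borrowed. The coordinates $\nu\pm\sqrt3\,\xi$ go back to Zakharov and Schulman [17], and they are used for trilinear estimates in [7, 14, 18]. Strichartz estimates on frequency-dependent time intervals are used as in [10, 8, 6], and their combination with a trilinear estimate follows [4]. Integration by parts in time is the normal form method; see [1, 11]. Deducing strong continuity from conservation laws is classical; see [3, Ch. 3]. The counting in Section 7 is in the style of [2, 13].

## 2. Preliminaries

Let $U(t)$ be the multiplier $e^{it\omega}$. Let $\Pi_R$ be the projection onto $\{\rho\le R\}$, with $\Pi_\infty=\mathrm{Id}$. On this set $|\xi|\le R$, $|q|\le R^2$ and $|\omega|\le R^3$. In mixed norms such as $L^1L^\infty$, the first exponent refers to time.

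**Lemma 2.** *For real $f\in E$ we have $\|f\|_6\lesssim\|f\|_E$ and $\|\Pi_R(ff_x)\|_2\lesssim R^{1/2}\|f\|_E^2$.*

*Proof.* By density, assume that $\rho$ is bounded on the support of $\hat f$. Let $v=\partial_x^{-1}f_y$. Then
$$\partial_y\int f^2\,dx=2\int fv_x\,dx=-2\int f_xv\,dx,$$
so $\|f\|_{L^\infty_yL^2_x}\lesssim\|f\|_E$.

For each $y$ we have $\|f\|_{L^\infty_x}^2\le\|f\|_{L^2_x}\|f_x\|_{L^2_x}$, hence $\int f^6dx\le\|f\|_{L^2_x}^4\|f_x\|_{L^2_x}^2$. Integrating in $y$ gives the first bound. Also $\|ff_x\|_{L^2_yL^1_x}\lesssim\|f\|_E^2$, and Bernstein's inequality in $x$ gives the second. ∎

We treat (1) and its Galerkin approximations together. For $1\le n\le\infty$, an **$n$-solution of size $A$** on an interval $I$ is a real function $u=\Pi_nu$ such that

$$\mathcal Lu=-\Pi_n(uu_x),\qquad \|u\|_{L^\infty(I;E)}\le A. \tag{2}$$

Constants $C_A$ depend only on $A$, and never on $n$.

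By Lemma 2, every term of the equation lies in $L^\infty H^{-2}$. Hence, for finite $R$, the function $\Pi_Ru$ is Lipschitz in time with values in $L^2$ and satisfies Duhamel's formula. Since $\|u-\Pi_Ru\|_2\le A/R$, it follows that $u\in C(I;L^2)$ and that $\|u(t)\|_E\le A$ for every $t$.

Time translations and the reflection $(t,x)\mapsto(-t,-x)$ preserve (2). Estimates on a short interval $[0,T]$ can therefore be iterated in both time directions.

## 3. Solutions lie in $L^1L^\infty$

**Lemma 3.** *If $R\ge1$, $f=\Pi_Rf$, and $J$ is an interval with $|J|\le R^{-3/2}$, then*
$$\|U(t)f\|_{L^2(J;L^\infty)}\lesssim R^{1/8}\|f\|_2 .$$

*Proof.* Let $\varepsilon=R^{-3}$ and $\gamma(\zeta)=\mathbf 1_{|\xi|\le R}\,e^{-\varepsilon q^2/|\xi|}$. Then $\gamma\ge1/e$ on $\{\rho\le R\}$. By the $TT^*$ argument for $U(t)\gamma(D)^{1/2}$ and Young's inequality, it suffices to show

$$\int_{|t|\le R^{-3/2}}\|K_t\|_\infty\,dt\lesssim R^{1/4},\qquad K_t(x,y)=\int\gamma\, e^{i(x\xi+yq+t\omega)}\,d\zeta .$$

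The part of $K_t$ with $|\xi|\le1$ is $O(\sum_qe^{-\varepsilon q^2})=O(R^{3/2})$, so it contributes $O(1)$. The parts with $\xi>1$ and $\xi<-1$ are complex conjugates. Put $z=\varepsilon-it$. By Poisson summation in $q$, the part with $\xi>1$ equals

$$\sum_{y'\in y+2\pi\mathbb Z}\Big(\frac\pi z\Big)^{1/2}\int_1^R\xi^{1/2}\,e^{-\xi y'^2/(4z)}\,e^{i(x\xi+t\xi^3)}\,d\xi .$$

Since $t^2\le\varepsilon\le1$, we have $\operatorname{Re}(1/z)\ge1/2$. Each integral therefore has amplitude $\xi^{1/2}e^{-c\xi}$ with $c\ge y'^2/8$, and a real phase with third derivative $6t$. By van der Corput's lemma it is $O(|t|^{-1/3}R^{1/2}e^{-y'^2/8})$.

The whole sum is thus $O(R^{1/2}|t|^{-5/6})$. Its integral over $|t|\le R^{-3/2}$ is $O(R^{1/4})$. ∎

**Corollary 4.** *An $n$-solution of size $A$ on an interval $I$ with $|I|\le1$ satisfies*
$$\|u\|_{L^1(I;L^\infty)}+\|uu_x\|_{L^1(I;L^2)}\le C_A .$$

*Proof.* Write $u=\sum u_R$, where $u_R=(\Pi_R-\Pi_{R/2})u$ and $R=2,4,8,\dots$. On a subinterval $J$ with $|J|\le R^{-3/2}$, Duhamel's formula and Lemmas 2 and 3 give
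$$\|u_R\|_{L^2(J;L^\infty)}\lesssim R^{1/8}\big(R^{-1}A+|J|R^{1/2}A^2\big)\le C_AR^{-7/8}.$$
Covering $I$ by $O(R^{3/2})$ such intervals gives $\|u_R\|_{L^2(I;L^\infty)}\le C_AR^{-1/8}$, which is summable in $R$. Finally, $\|uu_x\|_2\le A\|u\|_\infty$. ∎

## 4. The trilinear estimate

Let $\Gamma=\{\zeta_1+\zeta_2+\zeta_3=0\}$, with the permutation-invariant measure $d\zeta_1d\zeta_2$. A subscript $j$ on $\nu,\omega,\rho$ means evaluation at $\zeta_j$. In a product of three functions on $\Gamma$, the $j$-th factor is evaluated at $\zeta_j$.

On $\Gamma$, the vector $(\xi_1,\xi_2,\xi_3)$ is orthogonal to both $(\nu_1,\nu_2,\nu_3)$ and $(1,1,1)$. Their cross product is therefore a multiple of it:

$$\nu_2-\nu_3=\theta\xi_1,\qquad \nu_3-\nu_1=\theta\xi_2,\qquad \nu_1-\nu_2=\theta\xi_3 \tag{3}$$

for some real $\theta$. We have $\sum\xi_j^3=3\xi_1\xi_2\xi_3$ and $\sum\xi_j\nu_j^2=\sum\xi_j(\nu_j-\nu_3)^2=-\theta^2\xi_1\xi_2\xi_3$. Hence

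$$\Omega:=\omega_1+\omega_2+\omega_3=\xi_1\xi_2\xi_3\,(3-\theta^2). \tag{4}$$

Define the permutation-invariant quantities

$$\mu=\max_j\langle\xi_j\rangle,\qquad W=\mu\,(\sqrt3+|\theta|),\qquad \sigma=\frac{|\Omega|}{W}=\frac{|\xi_1\xi_2\xi_3|}{\mu}\,\Big||\theta|-\sqrt3\Big| .$$

By (3), $\rho_j\le\mu+|\nu_1|+\mu|\theta|\le\rho_1+W$. Since $|\xi_1|\le\min(\rho_1,W)$, this gives

$$\frac{|\xi_1|}{\rho_1W}\le\frac2{\rho_j},\qquad j=1,2,3. \tag{5}$$

**Lemma 5.** *For $\lambda\ge1$ and nonnegative $h_j\in L^2(\mathbb R\times\mathbb Z)$,*
$$\int_{\Gamma\cap\{\sigma\le\lambda\}}h_1h_2h_3\lesssim\lambda^{3/4}\prod_j\|h_j\|_2 .$$

*Proof.* We use the following bound twice. Let $S\subset\Gamma$ and $\{j,k,l\}=\{1,2,3\}$. If every section of $S$ with $\zeta_j$ fixed has measure at most $V$, then

$$\int_Sh_1h_2h_3\le\Big(\int_Sh_j^2\Big)^{1/2}\Big(\int_\Gamma h_k^2h_l^2\Big)^{1/2}\le V^{1/2}\prod_i\|h_i\|_2 . \tag{6}$$

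By symmetry, restrict to $|\xi_1|\le|\xi_2|\le|\xi_3|$. Then $|\xi_2|\ge|\xi_3|/2$ and $\mu=\langle\xi_3\rangle$. The reflection $q\mapsto-q$ changes the sign of $\theta$, so we may also restrict to $\theta\ge0$. The condition $\sigma\le\lambda$ becomes

$$|\theta-\sqrt3|\le\frac{\lambda\mu}{|\xi_1\xi_2\xi_3|}. \tag{7}$$

*Region 1: $|\xi_1|\le\lambda^{1/2}$.* Fix $\zeta_3$. Then $\xi_1$ ranges over a set of measure at most $2\min(\lambda^{1/2},|\xi_3|)\lesssim\lambda^{1/2}|\xi_3|/\mu$.

For each $\xi_1$, (7) confines $q_1=\xi_1\nu_3-\theta\xi_1\xi_2$ to an interval of length $2\lambda\mu/|\xi_3|\ge2$. This interval contains $O(\lambda\mu/|\xi_3|)$ integers. So (6) applies with $V\lesssim\lambda^{3/2}$.

*Region 2: $|\xi_1|>\lambda^{1/2}$.* Put $k^\pm=\nu\pm\sqrt3\,\xi$. By (3),
$$k_2^+-k_3^-=(\theta-\sqrt3)\,\xi_1,\qquad k_1^+-k_2^-=(\theta-\sqrt3)\,\xi_3 .$$
Suppose $N\le|\xi_3|<2N$ with $N$ dyadic. Then $N\gtrsim\lambda^{1/2}$, and (7) gives $|\theta-\sqrt3|\le3\lambda/(N|\xi_1|)$. Therefore

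$$|k_2^+-k_3^-|\le3\lambda/N,\qquad |k_1^+-k_2^-|\le6\lambda^{1/2}. \tag{8}$$

For each $N$, partition $\mathbb R$ into intervals $J$ of length $\lambda/N$. Let $S_{N,J}$ be the part of the region where $N\le|\xi_3|<2N$ and $k_2^+\in J$. Let $7J$ be the interval concentric with $J$ and seven times as long. By (8), on $S_{N,J}$ we have
$$\zeta_2\in Z_{N,J}:=\{N/2\le|\xi|<2N,\ k^+\in J\},\qquad \zeta_3\in Z'_{N,J}:=\{N\le|\xi|<2N,\ k^-\in7J\}.$$

Now fix $\zeta_1$. By (8), the number $2\sqrt3\,\xi_2=k_2^+-k_2^-$ lies in an interval of length $\lambda/N+12\lambda^{1/2}\lesssim\lambda^{1/2}$. For each $\xi_2$, the condition $k_2^+\in J$ confines $q_2$ to an interval of length $|\xi_2||J|\le2\lambda$, which contains $O(\lambda)$ integers. So (6) again applies with $V\lesssim\lambda^{3/2}$:
$$\int_{S_{N,J}}h_1h_2h_3\lesssim\lambda^{3/4}\,\|h_1\|_2\,\|h_2\|_{L^2(Z_{N,J})}\|h_3\|_{L^2(Z'_{N,J})}.$$
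The families $(Z_{N,J})$ and $(Z'_{N,J})$ each have bounded overlap. Summing over $(N,J)$ by Cauchy–Schwarz finishes the proof. ∎

For functions on the time interval $[0,T]$, set

$$\|f\|_Y=\|f\|_{L^\infty L^2}+\|\Lambda^{-1}\mathcal Lf\|_{L^1L^2}.$$

Here it is understood that, for a.e. $\zeta$, the function $e^{-it\omega}\hat f(t,\zeta)$ is absolutely continuous with derivative $e^{-it\omega}\widehat{\mathcal Lf}(t,\zeta)$. By Duhamel's formula and Corollary 4, this holds for $n$-solutions and their images under Fourier multipliers. Moreover, if $T\le1$, then

$$\|\Lambda u\|_Y\le C_A\quad\text{for every $n$-solution $u$ of size $A$.} \tag{9}$$

**Proposition 6.** *For $0<T\le1$,*
$$\int_\Gamma\frac{|\xi_1|}{\rho_1}\,\sup_{0\le t\le T}\Big|\int_0^t\hat f_1\hat f_2\hat f_3\,ds\Big|\lesssim T^{1/4}\prod_j\|f_j\|_Y .$$

*Proof.* Fix a point of $\Gamma$. Write $\hat f_1\hat f_2\hat f_3=e^{is\Omega}G(s)$, and let $H$ denote the supremum in the statement. Clearly $H\le\int_0^T|G|$. Integration by parts gives
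$$|\Omega|H\le2\sup|G|+\int_0^T|G'|\le\frac2T\int_0^T|G|+3\int_0^T|G'| .$$
Multiply the second bound by $T/W$ and add the first. Since $W\ge1$,
$$(1+T\sigma)H\le3\int_0^T\Big(|G|+\frac TW|G'|\Big)\,ds .$$
Using (5) and $|\xi_1|\le\rho_1$, we obtain

$$\frac{|\xi_1|}{\rho_1}H\lesssim\int_0^T\frac1{1+T\sigma}\Big(\prod_j|\hat f_j|+T\sum_j\frac{|\widehat{\mathcal Lf_j}|}{\rho_j}\prod_{k\ne j}|\hat f_k|\Big)\,ds . \tag{10}$$

For nonnegative $h_j$, Lemma 5 with $\lambda=2^l/T$, $l\ge0$, gives
$$\int_\Gamma\frac{h_1h_2h_3}{1+T\sigma}\lesssim\sum_{l\ge0}2^{-l}\Big(\frac{2^l}T\Big)^{3/4}\prod_j\|h_j\|_2\lesssim T^{-3/4}\prod_j\|h_j\|_2 .$$
Integrate (10) over $\Gamma$ and apply this bound at each time $s$. Each term contributes $O\big(T\cdot T^{-3/4}\prod_j\|f_j\|_Y\big)$. ∎

## 5. Two energy estimates

**Proposition 7 (differences).** *Let $1\le n\le m\le\infty$. Let $u$ be an $m$-solution and $\tilde u$ an $n$-solution, both of size $A$ on $[-T,T]$. Then, with $1/\infty=0$,*
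$$\sup_{|t|\le T}\|u(t)-\tilde u(t)\|_2^2\le C(A,T)\big(\|u(0)-\tilde u(0)\|_2^2+1/n\big).$$

*Proof.* By iteration, it suffices to work on $[0,T]$ with $T\le1$ small in terms of $A$. Put $w=u-\tilde u$ and $a=(u+\tilde u)/2$. Then
$$\mathcal Lw=-\Pi_m\partial_x(aw)-r,\qquad r=(\Pi_m-\Pi_n)(\tilde u\tilde u_x).$$
Corollary 4 and (9) give $\mathcal Lw\in L^1L^2$ and
$$\|\Lambda^{-1}r\|_{L^1L^2}\le C_A/n,\qquad \|w\|_Y\le C_A\big(\|w\|_{L^\infty L^2}+1/n\big),\qquad \|\Lambda a\|_Y\le C_A .$$
Since $\Pi_mw=w$, we have
$$\|w(t)\|_2^2=\|w(0)\|_2^2-\int_0^t\!\!\int a_xw^2-2\int_0^t\!\!\int wr .$$
The last term is at most $2\|w\|_{L^\infty E}\|\Lambda^{-1}r\|_{L^1L^2}\le C_A/n$ in absolute value.

The integral $\int a_xw^2$ is a constant multiple of $\int_\Gamma\xi_1\hat a\hat w\hat w$. This converges absolutely, with a bound uniform in time, because $\mathcal F^{-1}|\hat w|\in E\subset L^4$. So we may use Fubini's theorem and apply Proposition 6 to $(\Lambda a,w,w)$. This yields
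$$\|w\|_{L^\infty L^2}^2\le\|w(0)\|_2^2+C_AT^{1/4}\|w\|_{L^\infty L^2}^2+C_A/n .$$
For small $T$ the middle term is absorbed on the left. ∎

Fix an even smooth function $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-5/4,5/4]$ and supported in $[-8/5,8/5]$. Let $\psi_1=\chi$, and let $\psi_N(\xi)=\chi(\xi/N)-\chi(2\xi/N)$ for $N=2,4,\dots$. Put $P_N=\psi_N(D_x)$ and

$$\|u\|_{B^\alpha(I)}^2=\sum_{N\ge1}N^{2\alpha-2}\sup_{t\in I}\|P_Nu(t)\|_E^2 .$$

Then $\|u\|_{L^\infty(I;E^\alpha)}\lesssim_\alpha\|u\|_{B^\alpha(I)}$.

**Proposition 8 (regularity).** *If $n<\infty$ and $u$ is an $n$-solution of size $A$ on $[-T,T]$, then*
$$\|u\|_{B^\alpha([-T,T])}\le C(A,T,\alpha)\,\|u(0)\|_{E^\alpha}.$$

*Proof.* It suffices to work on $[0,T]$ with $T\le1$ small in terms of $A$ and $\alpha$. All norms below are finite because $n<\infty$. Implicit constants may depend on $\alpha$.

Each $z\in\{u,\ u_x,\ \partial_x^{-1}u_y\}$ satisfies
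$$\mathcal Lz=-\Pi_n(uz_x+\epsilon\,u_xz),$$
where $\epsilon=1$ for $z=u_x$ and $\epsilon=0$ otherwise. Pair this equation with $P_N^2z$, use $\Pi_nz=z$, and symmetrize in $\zeta_2,\zeta_3$. With $\phi_j=\psi_N(\xi_j)^2$ and an absolute constant $c$, we get
$$\frac d{dt}\|P_Nz\|_2^2=c\int_\Gamma s_N\,\hat u\hat z\hat z,$$
where
$$s_N=\xi_2\phi_3+\xi_3\phi_2+\epsilon\xi_1(\phi_2+\phi_3)=(\epsilon-1)\xi_1(\phi_2+\phi_3)-(\xi_2\phi_2+\xi_3\phi_3).$$

The function $\xi\psi_N(\xi)^2$ is odd and Lipschitz, uniformly in $N$. Since $\xi_2+\xi_3=-\xi_1$, it follows that $|s_N|\lesssim|\xi_1|$. Also $s_N=0$ unless $N\sim\langle\xi_2\rangle$ or $N\sim\langle\xi_3\rangle$. The two largest of the $\langle\xi_j\rangle$ are comparable, so
$$\sum_NN^{2\alpha-2}|s_N|\lesssim|\xi_1|\,\mu^{2\alpha-2}\lesssim|\xi_1|\sum_{j<k}\langle\xi_j\rangle^{\alpha-1}\langle\xi_k\rangle^{\alpha-1}.$$

Integrate in time, take the supremum in $t$ for each $N$, and sum over $N$ and $z$. The function $\hat z$ is $\hat u$ times a time-independent factor of modulus at most $\rho$. Hence Proposition 6 gives
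$$\|u\|_{B^\alpha}^2\lesssim\|u(0)\|_{E^\alpha}^2+T^{1/4}\,\|\Lambda u\|_Y\,\|\langle D_x\rangle^{\alpha-1}\Lambda u\|_Y^2 .$$
By the product estimate in $x$ and Corollary 4,
$$\|\langle D_x\rangle^{\alpha-1}\Lambda u\|_Y\le\|u\|_{L^\infty E^\alpha}+\|\langle D_x\rangle^\alpha(u^2)\|_{L^1L^2}\lesssim C_A\|u\|_{B^\alpha}.$$
By (9), the cubic term is at most a constant times $C_AT^{1/4}\|u\|_{B^\alpha}^2$. For small $T$ it is absorbed on the left. ∎

## 6. Proof of Theorem 1 (i)–(iii)

By Hölder's inequality and Lemma 2,

$$\|f\|_E^2=\mathcal M(f)+\mathcal E(f)+\tfrac13\int f^3,\qquad \Big|\int f^3\Big|\lesssim\|f\|_2^{3/2}\|f\|_E^{3/2}. \tag{11}$$

Lemma 2 also shows that, on bounded subsets of $E$, convergence in $L^2$ implies convergence in $L^3$ and $L^4$.

**Uniqueness.** This is Proposition 7 with $m=n=\infty$.

**Existence.** For $n<\infty$, the equation in (2) is an ODE on the real Hilbert space $\Pi_nL^2$. Its vector field is the sum of a bounded linear map and a bounded quadratic map. Let $u^n$ be the solution with datum $\Pi_nu_0$. It conserves $\mathcal M$, so it is global.

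The ODE can be written as
$$u^n_t=\partial_x\Pi_nG,\qquad G=(\Lambda^2-1)u^n-\tfrac12(u^n)^2 .$$
Hence $\frac d{dt}\mathcal E(u^n)=2\int G\,\partial_x\Pi_nG=0$. Since the exponent $3/2$ in (11) is less than $2$, all the $u^n$ have size $A=A(\|u_0\|_E)$ on $\mathbb R$, with $A$ nondecreasing in $\|u_0\|_E$.

By Proposition 7, $u^n$ converges in $C([-T,T];L^2)$ for every $T$. The limit $u$ satisfies $\|u(t)\|_E\le A$, and the convergence also holds in $C([-T,T];L^4)$. Thus $u$ solves (1) with $u(0)=u_0$.

**Conservation.** The mass passes to the limit. By weak lower semicontinuity and convergence in $L^3$,
$$\mathcal E(u(t))\le\lim_n\mathcal E(\Pi_nu_0)=\mathcal E(u_0)\qquad\text{for all }t\in\mathbb R .$$
By uniqueness, the solution constructed from the datum $u(t)$ is $u(t+\cdot)$. The same inequality for this solution at time $-t$ gives $\mathcal E(u_0)\le\mathcal E(u(t))$.

**Continuity.** Let $u_{0,k}\to u_0$ in $E$ and $t_k\to t$. Put $f_k=\Phi(u_{0,k})(t_k)$. This sequence is bounded in $E$. By Proposition 7 and the $L^2$ continuity of $u$, it converges to $u(t)$ in $L^2$. It therefore also converges in $L^3$ and weakly in $E$.

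The conservation laws and (11) now give $\|f_k\|_E\to\|u(t)\|_E$. Hence $f_k\to u(t)$ strongly in $E$. So $(t,u_0)\mapsto\Phi(u_0)(t)$ is continuous from $\mathbb R\times E$ to $E$. This gives $u\in C(\mathbb R;E)$ and, by compactness of $[-T,T]$, the continuity of $\Phi$ in (ii).

**Regularity.** Let $u_0\in E^\alpha$. Proposition 8, weak lower semicontinuity and Fatou's lemma give

$$\|u\|_{B^\alpha([-T,T])}\le C(A,T,\alpha)\,\|u_0\|_{E^\alpha}. \tag{12}$$

This proves the bound in (iii). Each $P_Nu$ is continuous with values in $E^\alpha$. By (12), the series $\sum_NP_Nu$ converges in $E^\alpha$ uniformly on $[-T,T]$. Hence $u\in C(\mathbb R;E^\alpha)$. ∎

## 7. The solution lies in Robert's class

Robert's $\mathbf B(T)$ norm is the $B^1([-T,T])$ norm with the term $N=1$ evaluated only at $t=0$. So $u\in\mathbf B(T)$ by (12).

To define $\mathbf F(T)$, let $M\in2^{\mathbb Z}$ and $M_+=\max(1,M)$. Let $\dot P_M$ have symbol $\chi(\xi/M)-\chi(2\xi/M)$, and let $\tilde h(\tau,\zeta)$ denote the space-time Fourier transform. Up to equivalence of norms,

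$$\|h\|_{X_M}=\sum_{K=1,2,4,\dots}K^{1/2}\max(1,K/M_+^3)^{1/8}\,\|\psi_K(\tau-\omega)\,\rho\,\tilde h\|_{L^2},$$

$$\|u\|_{\mathbf F(T)}^2=\sum_{M\in2^{\mathbb Z}}\ \inf_f\ \sup_{t_0\in\mathbb R}\|\chi(M_+(t-t_0))f\|_{X_M}^2 .$$

The infimum is over extensions $f\in C(\mathbb R;E)$ of $\dot P_Mu|_{[-T,T]}$ with frequencies $|\xi|\sim M$. To show that this norm is finite we need one bilinear estimate.

**Lemma 9.** *Let $N\ge1$ and $1\le N_1\le N_2$ be dyadic, and let $J$ be an interval with $|J|\le1/N_2$. If $\hat f_j$ is supported where $\xi\in\operatorname{supp}\psi_{N_j}$, then*
$$\|P_N\partial_x(U(t)f_1\cdot U(t)f_2)\|_{L^2(J;E)}\lesssim(N/N_1)^{1/2}\|f_1\|_E\|f_2\|_E .$$

*Proof.* Cut the $\xi$-supports of $f_1$ and $f_2$ into intervals of length $N$. Each piece interacts with $O(1)$ pieces of the other function. By Cauchy–Schwarz we may therefore assume that $\xi_1$ lies in one interval of length $N$.

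Translate $J$ into $[0,1/N_2]$. Multiply by $\beta(N_2t)$, where $\beta$ is a Schwartz function with $|\beta|\ge1$ on $[0,1]$ and $\operatorname{supp}\hat\beta\subset[-1,1]$. Since $\|\beta(N_2\cdot)\|_2^2\sim1/N_2$, Plancherel's theorem and Cauchy–Schwarz reduce the lemma to

$$\int_S\kappa^2\,d\zeta_1\lesssim\frac{NN_2}{N_1},\qquad \kappa=\frac{|\xi|\,\rho(\zeta)}{\rho_1\rho_2}. \tag{13}$$

Here $(\tau,\zeta)$ is fixed with $0<|\xi|\le\min(2N,4N_2)$, and $\zeta_2=\zeta-\zeta_1$. The set $S$ consists of those $\zeta_1$ for which $\xi_1,\xi_2$ obey the support conditions and $|\omega_1+\omega_2-\tau|\le N_2$.

Put $d=|\nu_1-\nu_2|$. From $q=\xi\nu_2+\xi_1(\nu_1-\nu_2)$ we get $|\xi|\rho(\zeta)\lesssim|\xi|\rho_2+N_1d$. Also $d\le\rho_1+\rho_2$ and $\rho_j\gtrsim N_j$. Thus $\kappa\lesssim|\xi|/N_1+\min(1,d/N_2)$, and (13) follows from the two bounds

$$\int_S\min(1,d/N_2)\,d\zeta_1\lesssim N,\qquad |S|\lesssim\frac{N_1N_2}{|\xi|}. \tag{14}$$

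To prove them, let $q_1$ be real, and let $S'\subset\mathbb R^2$ be the corresponding set. Put $p=\xi_1\xi_2$. By (3) and (4) with $\zeta_3=-\zeta$,
$$\Omega=\omega_1+\omega_2-\omega(\zeta)=p\,(d^2-3\xi^2)/\xi,\qquad |\partial_{q_1}\Omega|=2d .$$
For fixed $\xi_1$, $\Omega$ is quadratic in $q_1$. So the section of $S'$ is a union of at most two intervals, on each of which $\Omega$ and $d$ are monotone. On each of them, the integral of $d$ with respect to $q_1$ is at most $N_2$.

For a monotone function with values in $[0,1]$, the sum over the integers of an interval exceeds the integral by at most $1$. Hence $\sum_{q_1}\min(1,d/N_2)\le4$ on each section of $S$. This proves the first bound in (14).

The same comparison gives $|S|\lesssim N_1+|S'|$. On the level set $\Omega=-3\xi c$ we have $d^2=3\xi^2(p-c)/p$. Changing variables from $q_1$ to $\Omega$ therefore gives
$$|S'|\lesssim\frac{N_2}{|\xi|}\,\sup_{c\in\mathbb R}\int\Big(\frac p{p-c}\Big)^{1/2}d\xi_1 ,$$
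where the integral is over admissible $\xi_1$ with $p/(p-c)>0$. It remains to bound this integral by $O(N_1)$. Note that $p=\xi_1(\xi-\xi_1)$ has derivative $p'=\xi_2-\xi_1$.

- Where $\xi_1/\xi_2\notin[1/2,2]$, we have $|p'|\ge\frac12\max(|\xi_1|,|\xi_2|)$, so $|p|^{1/2}\lesssim(N_1/N_2)^{1/2}|p'|$. This part is at most a constant times $(N_1/N_2)^{1/2}\int_{|p|\le4N_1N_2}|p-c|^{-1/2}dp\lesssim N_1$.
- Where $\xi_1/\xi_2\in[1/2,2]$, we have $0<p\lesssim N_1^2$, and hence $p>c$. This part is at most a constant times $N_1\int_{p>c}(p-c)^{-1/2}d\xi_1\le\pi N_1$.

This proves (14). ∎

**Proof of Theorem 1 (iv).** Let $I=[-T-1,T+1]$. For $0<\delta\le1$ set
$$b_N=\sup_{t\in I}\|P_Nu(t)\|_E,\qquad g_N(\delta)=N^{-1/2}\sup_{J\subset I,\ |J|\le\delta/N}\|P_N\mathcal Lu\|_{L^2(J;E)},$$
where $J$ runs over intervals.

*Step 1: $g(1)\in\ell^2$.* First take $u^n$ in place of $u$. By Proposition 8, $\|b\|_{\ell^2}\le b_0$ for some $b_0\ge1$ independent of $n$.

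Let $N_1\le N_2$, and let $J\subset I$ have left endpoint $t_0$ and length at most $\delta/N_2$. On $J$,
$$P_{N_j}u(t)=U(t-t_0)P_{N_j}u(t_0)+\int_J\mathbf 1_{s<t}\,U(t-s)P_{N_j}\mathcal Lu(s)\,ds .$$
This is a superposition of time-truncated free waves. The $E$-norms of their data have total at most $e_{N_j}:=b_{N_j}+\delta^{1/2}g_{N_j}(\delta)$. By Minkowski's inequality and Lemma 9,
$$\|P_N\partial_x(P_{N_1}u\,P_{N_2}u)\|_{L^2(J;E)}\lesssim(N/N_1)^{1/2}e_{N_1}e_{N_2}.$$

The left side vanishes unless $N_2\sim N$ or $N_1\sim N_2\gtrsim N$. In either case, an interval of length $\delta/N$ splits into $O(N_2/N)$ intervals of length at most $\delta/N_2$. Summing over these pairs,
$$g_N(\delta)\lesssim\sum\Big(\frac{N_2}{NN_1}\Big)^{1/2}e_{N_1}e_{N_2}\lesssim\|e\|_{\ell^2}\sum_{N_2\sim N}e_{N_2}+N^{-1/2}\|e\|_{\ell^2}^2 .$$
So, for an absolute constant $C_0\ge1$,
$$\|g(\delta)\|_{\ell^2}\le C_0\big(b_0^2+\delta\,\|g(\delta)\|_{\ell^2}^2\big).$$

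Since $n<\infty$, the quantity $\|g(\delta)\|_{\ell^2}$ is continuous in $\delta$ and tends to $0$ with $\delta$. For $\delta\le\delta_0:=(8C_0^2b_0^2)^{-1}$, the last inequality prevents it from reaching $2C_0b_0^2$. Subdividing intervals then gives $\|g(1)\|_{\ell^2}\lesssim\delta_0^{-1/2}b_0^2$, uniformly in $n$.

We have $\mathcal Lu^n\to\mathcal Lu$ in distributions. By weak lower semicontinuity and Fatou's lemma, $g(1)\in\ell^2$ for $u$ as well.

*Step 2: the $\mathbf F(T)$ norm.* Splitting the sum over $K$ at $K=M_+$, and using $|\widetilde{\mathcal Lh}|=|\tau-\omega||\tilde h|$ for $K>M_+$, gives
$$\|h\|_{X_M}\lesssim M_+^{1/2}\|h\|_{L^2E}+M_+^{-1/2}\|\mathcal Lh\|_{L^2E}.$$
Choose $\eta\in C_c^\infty(I)$ with $\eta=1$ on $[-T,T]$. Use the extension $f=\eta\dot P_Mu$, and let $h=\chi(M_+(t-t_0))f$. Then, uniformly in $t_0$,
$$\|h\|_{X_M}\lesssim\begin{cases}b_M+g_M(1),&M>1,\\[2pt] \|\dot P_Mu\|_{L^2(I;E)}+\|\dot P_M\mathcal Lu\|_{L^2(I;E)},&M\le1.\end{cases}$$

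The terms with $M>1$ are square summable by (12) and Step 1. By almost orthogonality, the squares of the terms with $M\le1$ sum to at most $C(T)\big(A^2+g_1(1)^2+g_2(1)^2\big)$. Hence $u\in\mathbf F(T)$. This completes the proof of Theorem 1. ∎
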